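\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bG}{{\bf G}}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Locality of the exponential rate\\ for the contact process extinction time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the extinction time of the contact process on locally convergent sequences of finite connected graphs. Under a moment bound on the degrees and a condition of superlinear growth, we prove that the logarithm of the extinction time, divided by the number of vertices, converges for every infection rate. The limit depends on the graphs only through their local limit, and is continuous in the infection rate. This removes the assumption $\lambda>\lambda_c(\Z)$ from a theorem of Schapira and Valesin on percolation models and Galton--Watson trees. It also gives the existence of the exponential rate in the cases they left open: the configuration model, the Erd\H os--R\'enyi graph, Delaunay triangulations and random planar maps (uniform quadrangulations).
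\end{abstract}

\section{Introduction}

In this paper we show that the exponential rate of the extinction time of the contact process exists at all infection rates, on a large class of sparse graphs, and that it is a local quantity.

The contact process on a graph $G$ is the Markov process in which an infected vertex recovers at rate $1$ and infects each of its neighbors at rate $\lambda>0$; see \cite{Lig}. When $G$ is finite, the process started with all vertices infected dies out at a finite time $\tau_G$. This time is often exponentially large in the number $|G|$ of vertices, and one then asks whether, along a given sequence $(G_n)$,
\begin{equation}\label{eq:rate}
\frac1{|G_n|}\log\tau_{G_n}\ \text{ converges in probability to a constant.}
\end{equation}
This was proved for segments of $\Z$ by Durrett and Schonmann \cite{DS}, for boxes of $\Z^d$ by Mountford \cite{Mo}, and for truncated regular trees in \cite{CMMV}. The closest earlier work is that of Schapira and Valesin \cite{SV}, who proved \eqref{eq:rate} for six percolation models and for Galton--Watson trees, provided that $\lambda$ exceeds the critical value $\lambda_c(\Z)$ of the process on the line. Their proof cuts the graph into smaller copies of itself. They asked about the configuration model, the Erd\H os--R\'enyi graph, random planar maps and Delaunay triangulations, to which their method does not directly apply.

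For the first two of these, the regime of exponential survival is now well understood \cite{MV,LS,BNNS}, and explicit bounds on the exponent are given in \cite{CD}. By Nam, Nguyen and Sly \cite{NNS} and Jahnel, L\"uchtrath and M\"onch \cite{JLM}, this regime begins at the survival threshold of the limiting tree. To our knowledge, however, \eqref{eq:rate} was not known anywhere in this regime, even for random regular graphs.

We treat the following sequences $(\bG_n)$. Here $B_n=[-n,n]^d$, and loops and repeated edges are erased.
\begin{enumerate}
\item The largest component in $B_n$ of any of the percolation models of \cite{SV}, in the range of parameters considered there: supercritical Bernoulli bond ($d\ge2$) or site ($d\geq3$) percolation; for $d\ge3$, random interlacements, their vacant set at low intensity, or an excursion set of the Gaussian free field above a low level; the supercritical random geometric graph ($d\ge2$).
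\item The largest component in $B_n$ of the Poisson--Delaunay triangulation of the plane.
\item The first $n$ generations of a supercritical Galton--Watson tree, conditioned to be infinite or to reach generation $n$, whose offspring law has a finite moment of some order larger than $1$.
\item The largest component of the configuration model on $n$ vertices, when the empirical degree distribution has a bounded moment of some order larger than $1$ and converges to a law $\mu$ with $\sum_kk(k-2)\mu(k)>0$.
\item The largest component of the Erd\H os--R\'enyi graph $G(n,c/n)$ with $c>1$, or a uniform $d$-regular graph on $n$ vertices with $d\ge3$.
\item A uniform rooted planar quadrangulation with $n$ faces.
\end{enumerate}

\begin{theorem}\label{thm:models}
For each of these sequences and every $\lambda>0$, there is a constant $\gamma(\lambda)\in[0,\infty)$ such that
$$\frac1{|\bG_n|}\log\tau_{\bG_n}\xrightarrow{n\to\infty}\gamma(\lambda)\quad\text{in probability.}$$
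The function $\gamma$ is continuous and nondecreasing, and there is $\lambda_*\in[0,\lambda_c(\Z)]$ such that $\gamma(\lambda)>0$ if and only if $\lambda>\lambda_*$. In models 4 and 5, $\lambda_*$ is the survival threshold of the limiting Galton--Watson tree.
\end{theorem}

This is a consequence of a general result. Let $N_G(r)$ be the least number of balls of radius $r$ needed to cover $G$. For $a\in(0,1]$ and $M\ge1$, we call $G$ \emph{$(a,M)$-thick} if it is connected and
\begin{equation}\label{eq:thick}
\sum_{v}\deg(v)^{1+a}\le M|G|,\qquad N_G(r)\le 1+\frac{M|G|}{r^{1+a}}\quad\text{for all integers }r\ge1 .
\end{equation}
Every connected graph has $N_G(r)\le 1+C|G|/r$, so the second condition only asks that $G$ grow a little faster than a path. A sequence of random graphs $(\bG_n)$ is \emph{thick} if, for some $a$, we have $\liminf_n\P(\bG_n\text{ is $(a,M)$-thick})\to1$ as $M\to\infty$.

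\begin{theorem}\label{thm:main}
Let $(\bG_n)$ be a thick sequence, with $|\bG_n|\to\infty$ in probability, which converges locally in probability to a law $\rho$ on rooted graphs. For every $\lambda>0$ there is a constant $\gamma\in[0,\infty)$, depending only on $\rho$ and $\lambda$, such that
$$\frac{\log\tau_{\bG_n}}{|\bG_n|}\to\gamma\quad\text{and}\quad\frac{\log\E[\tau_{\bG_n}\mid\bG_n]}{|\bG_n|}\to\gamma\qquad\text{in probability.}$$
It is a continuous and nondecreasing function of $\lambda$. It is positive if $\lambda>\lambda_c(\Z)$, and it is zero if the infection started from the root dies out almost surely under $\rho$.
\end{theorem}

For instance, any thick sequence of $d$-regular graphs with diverging girth has the same rate as random $d$-regular graphs. The growth condition cannot simply be dropped, even for bounded degrees; see Remark~\ref{rem:example}.

The proof identifies $\gamma$ as the cost per vertex of dying out in a long but fixed time $T$. It has two independent parts. We first show that this cost is local (Proposition~\ref{prop:local}). We write it as the value of a control problem, by the classical logarithmic transformation \cite{Fl,BDM}. We then average the optimal trajectory on one graph over isomorphic neighborhoods, and use the level sets of the average as a strategy on another graph. Rounding by level sets is a basic tool of submodular optimization \cite{Lov}. Our use of it was suggested by Ruozzi's inequality for graph covers \cite{Ru}, Cs\'oka's local algorithm for maximum flow \cite{Cs}, and the lattice arguments of \cite{DFFN}.

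The second part shows that allowing more time saves little (Proposition~\ref{prop:fold}). At a typical time, the process conditioned to die out and its dual occupy different regions. Self-duality and the Harris inequality then let us fold the time interval, at a price given by the entropy of these regions. The separation is proved by bounding pivotal probabilities with Pinsker's inequality, in the spirit of \cite{DM}.

One natural question is left open. In models 1, 2, 3 and 6 we obtain the rate for all $\lambda$, but we do not identify the point $\lambda_*$ where it becomes positive. For percolation clusters one expects the critical value of the infinite cluster. We only show that $\lambda_*$ lies between this value and $\lambda_c(\Z)$.

The paper is organized as follows. Section~\ref{s:prelim} collects elementary and known bounds. The two parts of the argument occupy Sections~\ref{s:local} and~\ref{s:fold}, and they are combined in Section~\ref{s:proof}. In Sections~\ref{s:perc}--\ref{s:other} we check the hypotheses of Theorem~\ref{thm:main} in each model.

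\subsection{Notation and conventions for graphs}
Graphs are simple, undirected and locally finite. The ball $\cB_R(v)$ is the subgraph induced by the vertices within distance $R$ of $v$, rooted at $v$. For a finite graph $G$, let $\rho_R^G$ be the law of the isomorphism class of $\cB_R(v)$ for a uniform vertex $v$. Local convergence in probability to $\rho$ means that, for each $R$, the total variation distance between $\rho_R^{\bG_n}$ and the law of the $R$-ball under $\rho$ tends to $0$ in probability. On an infinite graph, the infection \emph{dies out} if the set of space-time points that it reaches is bounded. We identify sets with their indicator functions. Constants $c,C>0$ may change from line to line.

\section{Preliminaries on the contact process on finite graphs}\label{s:prelim}

Let $G=(V,E)$ be finite. We use the graphical construction, with recovery marks at rate $1$ on vertices and arrows at rate $\lambda$ on oriented edges. An event is increasing if it is preserved by adding arrows and removing recovery marks. Two increasing events, or two decreasing ones, are positively correlated (the Harris inequality). We write $\xi^A_t$ for the process started from $A$, and set $\xi_t=\xi^V_t$ and
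$$q_G(t)=\P(\tau_G\le t),\qquad g_G(t)=-\log q_G(t),\qquad w(A)=\sum_{v\in A}(1+\lambda\deg(v)).$$
The index $G$ is omitted when no confusion can arise.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] $\E[\tau_G]\le T/q(T)$ for all $T>0$.
\item[(b)] If one adds edges or increases $\lambda$, so that the total rate of arrows increases by $x$, then $g(T)$ increases by an amount in $[0,xT]$.
\item[(c)] For $A\subseteq V$ and $t\ge1$, both $\P(\xi_t\cap A=\varnothing)$ and $\P(\xi_1^A=\varnothing)$ are at least $e^{-w(A)}$. In particular $g(t)\le w(V)$.
\item[(d)] If $V=A\cup B\cup W$, $t\ge1$ and $s,s'\le t$, then
$$\P(\xi_s\cap B=\varnothing)\,\P(\xi_{s'}\cap A=\varnothing)\le e^{w(W)}q(t).$$
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), monotonicity gives $\P(\tau_G>kT)\le(1-q(T))^k$. For (b), with probability $e^{-xT}$ there is no additional arrow before time $T$. For (c), ask that during a unit time interval each vertex of $A$ have a recovery mark and receive (respectively, send) no arrow. For (d), the probability that $\xi_s$ avoids a given set is nondecreasing in $s$. Replace $s$ and $s'$ by $t$, multiply by $\P(\xi_t\cap W=\varnothing)$, and use the Harris inequality and (c).
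\end{proof}

The next two facts are needed only for the positivity of $\gamma$.
\begin{theorem}\label{thm:known}
Let $H$ be a finite connected graph with at least two vertices.
\begin{enumerate}
\item[(a)] {\rm\cite[Lemma 4.5]{MMVY}} $q_H(t)\le t/\E[\tau_H]$ for all $t>0$.
\item[(b)] {\rm\cite[Theorem 1.2]{SV17}} If $\lambda>\lambda_c(\Z)$, then $\log\E[\tau_H]\ge c|H|/\log^2|H|$, with $c=c(\lambda)>0$.
\end{enumerate}
\end{theorem}

We will also cut graphs into small trees.
\begin{lemma}\label{lem:cut}
Let $G$ be $(a,M)$-thick with $n$ vertices, and fix $\Delta,k\ge1$ and a spanning forest with $N_0$ trees. Then $V$ can be partitioned into subtrees of the forest such that each has at most $1+\Delta k$ vertices, vertices of degree larger than $\Delta$ are singletons, and at most $N_0+Mn\Delta^{-a}$ of the subtrees have fewer than $k$ vertices.
\end{lemma}
\begin{proof}
Delete the edges incident to vertices of degree larger than $\Delta$. There are at most $Mn\Delta^{-a}$ of them. Root each remaining tree. As long as it has at least $k$ vertices, take a vertex farthest from the root among those with at least $k$ descendants (itself included), and detach it with its descendants. The detached part has at most $1+\Delta k$ vertices. Each tree leaves at most one remainder with fewer than $k$ vertices.
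\end{proof}

\section{Extinction by a fixed time}\label{s:local}

In this section $\lambda$, $T$ and $\Delta$ are fixed, and all graphs have degrees at most $\Delta$. They need not be connected. Set $y=1+\lambda\Delta$ and
$$\Psi_t(A)=-\log\E\big[e^{-y|\xi^A_{T-t}|}\big]\quad(0\le t\le T),\qquad F(G)=\Psi_0(V).$$
By Lemma~\ref{lem:basic}(c) and the Markov property,
\begin{equation}\label{eq:sandwich}
g_G(T+1)\le F(G)\le g_G(T).
\end{equation}

\begin{proposition}\label{prop:local}
There is $C=C(\lambda,T,\Delta)$ such that, for all graphs $G,G'$ and integers $L\ge1$,
$$\frac{F(G')}{|G'|}\le\frac{F(G)}{|G|}+\frac C{\sqrt L}+C\,\big\|\rho^G_{L+2}-\rho^{G'}_{L+2}\big\|_{\rm TV}.$$
\end{proposition}

\subsection{A control problem}
We consider two kinds of \emph{moves} $e$, each with a \emph{target} $v$. The recovery $e=v$ has rate $\lambda_e=1$, is \emph{allowed} in $A$ if $v\in A$, and leads to $A^e=A\setminus\{v\}$. The infection $e=(u,v)$, where $u\sim v$, has rate $\lambda_e=\lambda$, is allowed in $A$ if $u\in A$ and $v\notin A$, and leads to $A^e=A\cup\{v\}$. Define
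$$b_e(t,A)=\exp\{\Psi_t(A)-\Psi_t(A^e)\},\qquad \ell(\beta)=\beta\log\beta-\beta+1\ge0,\qquad \ell(0)=1.$$
Since $\Psi_t$ is increasing in $A$, we have $b_e\le1$ for infections. For recoveries, $b_v\le K:=e^{y+\lambda\Delta T}$. Indeed, with probability at least $e^{-\lambda\Delta T}$ the vertex $v$ sends no arrow. On this event $\xi^A$ is contained in the union of $\{v\}$ and the process started from $A\setminus\{v\}$ that ignores the arrows out of $v$. The latter is independent of the event and is contained in $\xi^{A\setminus\{v\}}$.

\begin{lemma}\label{lem:control}
Let $(Y_t)$ be a set-valued process with $Y_0=V$ which changes one vertex at a time. Suppose that $v\in Y$ is removed at rate $\beta_v(t)$ and $v\notin Y$ is added at rate $\lambda\sum_{u\sim v}\beta_{(u,v)}(t)$, where the $\beta_e$ are bounded and predictable in some filtration. Then
$$F(G)\le y\,\E|Y_T|+\E\int_0^T\sum_{e\text{ allowed in }Y_t}\lambda_e\,\ell(\beta_e(t))\,dt.$$
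Equality holds if $\beta_e(t)=b_e(t,Y_{t-})$ for allowed moves and $\beta_e(t)=0$ for the others.
\end{lemma}
\begin{proof}
The backward equation reads $\partial_t\Psi_t(A)=\sum_{e\text{ allowed}}\lambda_e(b_e-1)$. Hence the drift of $\Psi_t(Y_t)$ equals
$$\sum_{e\text{ allowed}}\lambda_e\,(b_e-1-\beta_e\log b_e),$$
plus nonnegative terms from the moves $(u,v)$ with $u,v\notin Y_t$. Now $b-1-\beta\log b\ge-\ell(\beta)$, with equality when $b=\beta$. Integrate over $[0,T]$ and use $\Psi_T(A)=y|A|$.
\end{proof}

We build the optimal process $X$ on $G$ from independent Poisson processes $\Pi_e$ on $[0,T]\times[0,K]$ with intensities $\lambda_e\,dt\,dz$, which we call the \emph{noise}. Start from $X_0=V$. At a point $(t,z)$ of $\Pi_e$, perform $e$ if it is allowed in $X_{t-}$ and $z\le b_e(t,X_{t-})$. By Lemma~\ref{lem:control},
\begin{equation}\label{eq:kv}
F(G)=\sum_{v\in V}k_v,\qquad k_v=y\,\E[X_T(v)]+\E\int_0^T\sum_{\substack{e\text{ allowed in }X_t\\ \text{with target }v}}\lambda_e\,\ell(b_e(t,X_t))\,dt\in[0,C].
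\end{equation}

\subsection{Proof of Proposition~\ref{prop:local}}
Fix $R\in\{2,\dots,L+1\}$, to be chosen in terms of $G$. Let $\Pi'$ be a noise on $G'=(V',E')$.

\medskip\noindent\emph{Step 1: local averages.}
For $v\in V'$, let $I(v)$ be the set of all rooted isomorphisms $\phi$ from $\cB_R(v)$ onto a ball of radius $R$ of $G$. Call $v$ \emph{matched} if $I(v)\ne\varnothing$. In that case, choose $\phi$ uniformly in $I(v)$ and run $X$ on $G$, using $\Pi_{\phi e}=\Pi'_e$ for the moves $e$ inside $\cB_R(v)$ and fresh independent noise for all other moves. Let $\langle\cdot\rangle_v$ denote the average over $\phi$ and the fresh noise, with $\Pi'$ held fixed. Define
$$m_t(v)=\langle X_t(\phi v)\rangle_v\in[0,1].$$
For unmatched $v$, set $m_t(v)=1$ for all $t$.

Let $v$ be matched. The image ball contains every move with target $\phi v$. So $m_t(v)$ is constant in $t$, except at the points $(t,z)$ of $\Pi'_e$ for moves $e$ with target $v$. At such a point it jumps, down for a recovery and up for an infection, by
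$$p_e(t,z)=\big\langle\one\{\phi e\text{ is allowed in }X_{t-},\ z\le b_{\phi e}(t,X_{t-})\}\big\rangle_v.$$
This quantity is predictable in the filtration of $\Pi'$. Set $p_e=0$ if the target is unmatched.

\medskip\noindent\emph{Step 2: level sets.}
For $\theta\in(0,1)$ let $Y^\theta_t=\{v\in V':m_t(v)>\theta\}$. This process satisfies the assumptions of Lemma~\ref{lem:control} on $G'$. Writing $m$ for $m_{t-}$ and $|\cdot|$ for Lebesgue measure on $[0,K]$, its rates are given by
$$\beta_v^\theta=|\{z:p_v(t,z)\ge m(v)-\theta\}|,\qquad\beta^\theta_{(u,v)}=|\{z:p_{(u,v)}(t,z)>\theta-m(v)\}|.$$
We apply the lemma and integrate over $\theta$. The terminal term becomes $y\sum_v\E[m_T(v)]$.

To compute the running cost, let $e$ have a matched target $v$, and put
$$\pi_e=\langle\one\{\phi e\text{ allowed}\}\rangle_v,\qquad c_e=\langle\one\{\phi e\text{ allowed}\}\,\ell(b_{\phi e})\rangle_v .$$
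Then $z\mapsto p_e(t,z)$ is the tail function of a measure of mass $\pi_e$, namely the law of $b_{\phi e}$ on the event that $\phi e$ is allowed. The map $s\mapsto|\{z:p_e(t,z)>s\}|$ is the corresponding decreasing quantile function. It sends Lebesgue measure on $(0,\pi_e)$ to this law, and it vanishes for $s\ge\pi_e$. Since $\ell\ge0$ and $\ell(0)=1$, for every $x\ge0$ we get
\begin{equation}\label{eq:quantile}
\int_0^x\ell\big(|\{z:p_e(t,z)>s\}|\big)\,ds\le c_e+(x-\pi_e)_+ .
\end{equation}
Replacing $>$ by $\ge$ does not change the integral.

The recovery at $v$ is allowed in $Y^\theta$ when $\theta<m(v)$, and $\pi_v=m(v)$. By \eqref{eq:quantile}, the integral of $\ell(\beta_v^\theta)$ over these $\theta$ is at most $c_v$. The infection $e=(u,v)$ is allowed when $m(v)\le\theta<m(u)$, and
$$\pi_e=\langle X(\phi u)(1-X(\phi v))\rangle_v\ge\langle X(\phi u)\rangle_v-m(v).$$
So the integral of $\ell(\beta^\theta_e)$ over these $\theta$ is at most $c_e+D_{t-}(u,v)$, where
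$$D_t(u,v)=\big|m_t(u)-\langle X_t(\phi u)\rangle_v\big|.$$
An unmatched vertex lies in $Y^\theta_t$ at all times and contributes $y+T$ in total.

Now average over $\Pi'$. Given $\phi$, the noise on $G$ has its usual law. Also, $\phi v$ is uniform among the vertices of $G$ whose $R$-ball is isomorphic to $\cB_R(v)$. Let $\bar k(v)$ be the mean of $k$ over these vertices. We have shown that $F(G')\le\sum_{v\in V'}f(v)$, where $f(v)=y+T$ for unmatched $v$, and otherwise
$$f(v)=\bar k(v)+\lambda\sum_{u\sim v}\int_0^T\E[D_t(u,v)]\,dt.$$
For fixed $G$ and $R$, the function $f$ is bounded by $C$ and depends only on the isomorphism class of $\cB_{R+1}(v)$. Its average over $G'$ therefore differs from its average over $G$ by at most $C\|\rho^G_{L+2}-\rho^{G'}_{L+2}\|_{\rm TV}$. It remains to bound the latter average, so from now on we take $G'=G$ and $\Pi'=\Pi$. All vertices are then matched, and $\sum_v\bar k(v)=F(G)$ by \eqref{eq:kv}.

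\medskip\noindent\emph{Step 3: choice of $R$.}
Consider the space of triples $(u,v,\Pi)$ with $u\sim v$, endowed with the product of counting measure and the law of the noise. Its mass is at most $\Delta|G|$. Let $x_t(u,v,\Pi)=X_t(u)$. For $j\ge1$, let $\mathcal T_j$ be the $\sigma$-field generated by the isomorphism class of $\cB_j(u)$, marked with $u$, $v$ and the noise of the moves inside it. Define $\mathcal H_j$ in the same way with the ball $\cB_j(v)$. For $R\ge2$,
$$\mathcal T_{R-1}\subseteq\mathcal T_R\subseteq\mathcal T_{R+1},\qquad\mathcal T_{R-1}\subseteq\mathcal H_R\subseteq\mathcal T_{R+1}.$$

Conditioning on $\mathcal H_R$ amounts to averaging over all oriented edges with an isomorphic marked ball, over all isomorphisms onto that ball, and over the noise outside it. These isomorphisms, taken together, form exactly the set $I(v)$, and each such edge arises from the same number of them. Hence $\E[x_t\mid\mathcal H_R]=\langle X_t(\phi u)\rangle_v$. In the same way, $\E[x_t\mid\mathcal T_R]=m_t(u)$.

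By the inclusions above, both of these orthogonal projections are within $L^2$ distance
$$\eps_R(t)=\big\|\E[x_t\mid\mathcal T_{R+1}]-\E[x_t\mid\mathcal T_{R-1}]\big\|_2$$
of $\E[x_t\mid\mathcal T_{R-1}]$. Thus $\|D_t\|_2\le2\eps_R(t)$. Martingale increments are orthogonal, so $\sum_{R\ge2}\eps_R(t)^2\le2\Delta|G|$. We can therefore choose $R\in\{2,\dots,L+1\}$ with $\int_0^T\eps_R(t)^2dt\le2\Delta T|G|/L$. The Cauchy--Schwarz inequality then gives
$$\sum_{(u,v)}\int_0^T\E[D_t(u,v)]\,dt\le\frac{3\Delta T|G|}{\sqrt L},$$
which completes the proof.\qed

\section{From fixed times to exponential times}\label{s:fold}

\begin{proposition}\label{prop:fold}
Let $G$ be $(a,M)$-thick with $n$ vertices.
\begin{enumerate}
\item[(a)] There are constants $C$ and $T_0$, depending only on $a$, $M$ and a compact subset of $(0,\infty)$ containing $\lambda$, such that for $T_0\le T\le T'$,
$$g(T)-g(T')\le Cn(\log T)^{-a}+C\log T'.$$
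\item[(b)] Let $\eps>0$ and $T_1=\exp(n^{1-a/3})$. If $n\ge n_0(a,M,\lambda,\eps)$, then $q(t)\le3t^{1+\eps}q(T_1)$ for all $t\ge1$.
\end{enumerate}
\end{proposition}

Fix $T$, and let $\mathcal D=\{\tau_G\le T\}$ and $\Q=\P(\cdot\mid\mathcal D)$. Let $\eta_s$ be the set of vertices $v$ such that an infection path leads from $(v,s)$ to time $T$. It depends only on the marks and arrows after time $s$, and by self-duality it has the law of $\xi_{T-s}$ under $\P$. We say that a set of vertices is \emph{mixed} in the time window $[s,s+r]$ if it meets both $\xi_s$ and $\eta_{s+r}$. Put $\kappa=2-\log(1-e^{-\lambda})$.

\begin{lemma}\label{lem:window}
Let $r\ge1$ be an integer, and let $S_1,\dots,S_N$ be disjoint sets of vertices, each inducing a connected subgraph of diameter at most $r$. Among any $J$ non-overlapping windows of length $r$ in $[0,T]$, there is one for which
$$\sum_{i=1}^N|S_i|^{-4}\,\Q(S_i\text{ is mixed})^2\le e^{2\kappa r}\,\frac{g(T)}J.$$
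\end{lemma}
\begin{proof}
The relative entropy of $\Q$ with respect to $\P$ is $g(T)$. Let $h_{ij}$ be the relative entropy of their restrictions to the marks and arrows inside $S_i$ during the $j$-th window. These blocks are independent under $\P$, so $\sum_{i,j}h_{ij}\le g(T)$. Choose $j$ with $\sum_ih_{ij}\le g(T)/J$, and write $[s,s+r]$ for this window.

Fix $u,v\in S_i$. Let $\mathcal A$ be the event that an infection path inside $S_i$ leads from $(u,s)$ to $(v,s+r)$. In each unit of time a path can stay put, or cross a given edge, with probability at least $e^{-\kappa}$. Hence $\P(\mathcal A)\ge e^{-\kappa r}$. The event $\mathcal F=\{u\in\xi_s,\ v\in\eta_{s+r}\}$ is determined by what happens outside the window, and $\mathcal A\cap\mathcal F\cap\mathcal D=\varnothing$. Since $\mathcal A$ is increasing and $\mathcal D$ is decreasing, the Harris inequality, applied conditionally on everything outside the window, gives
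$$\Q(\mathcal A)=\Q(\mathcal A\cap\mathcal F^c)\le\P(\mathcal A)\,\Q(\mathcal F^c).$$
By Pinsker's inequality, $\P(\mathcal A)\Q(\mathcal F)\le\P(\mathcal A)-\Q(\mathcal A)\le\sqrt{h_{ij}}$. Summing over $u$ and $v$ yields $\Q(S_i\text{ is mixed})\le|S_i|^2e^{\kappa r}\sqrt{h_{ij}}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fold}]
Note that $g(T)\le w(V)\le Cn$ for $T\ge1$.

(a) It suffices to prove that, for $T$ large,
\begin{equation}\label{eq:onestep}
g(2T/3)-g(T)\le C+Cn(\log T)^{-1-a}.
\end{equation}
Indeed, (a) follows by summing this bound over the times $(3/2)^kT$, $k\ge1$, up to the first one that exceeds $T'$.

Set $\alpha=1/(28+8\kappa)$, $\Delta=T^\alpha$, $h=\lfloor\alpha\log T\rfloor$ and $r=2h$. Cover $G$ by $N_G(h)$ balls of radius $h$. Breadth-first search from their centers gives a spanning forest with $N_G(h)$ trees, each of height at most $h$. Apply Lemma~\ref{lem:cut} with $k=\Delta$. We obtain a partition of $V$ into connected cells $S_1,\dots,S_N$ of diameter at most $r$ and size at most $2\Delta^2$, with
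$$N\le N_G(h)+Mn\Delta^{-a}+n/\Delta\le1+Cn(\log T)^{-1-a}.$$

Apply Lemma~\ref{lem:window} to $J=\lfloor T/(3r)\rfloor$ windows in $[T/3,2T/3]$, and let $[s,s+r]$ be the window it provides. Let $W$ be the union of the mixed cells. The vertices of degree larger than $\Delta$ have total $w$-weight at most $Cn\Delta^{-a}$. They are singleton cells, and every other cell has weight at most $C\Delta^3$. By the Cauchy--Schwarz inequality,
$$x:=\E_\Q[w(W)]\le Cn\Delta^{-a}+C\Delta^7e^{\kappa r}\sqrt{n\,g(T)/J}\le Cn\big(T^{-a\alpha}+T^{-1/5}\big),$$
where we used $\Delta^7e^{\kappa r}\le T^{1/4}$.

Let $B$ be the union of the cells that do not meet $\xi_s$, and let $A=V\setminus(B\cup W)$. Then $\xi_s\cap B=\varnothing$ and $\eta_{s+r}\cap A=\varnothing$. The triple $(A,B,W)$ takes at most $3^N$ values, and $\Q(w(W)\le2x)\ge1/2$. Under $\P$, the sets $\xi_s$ and $\eta_{s+r}$ are independent. Summing over the possible values of the triple, we get
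$$\frac{q(T)}2\le\sum_{(A,B,W):\,w(W)\le2x}\P(\xi_s\cap B=\varnothing)\,\P(\xi_{T-s-r}\cap A=\varnothing)\le3^Ne^{2x}q(2T/3).$$
The last step is Lemma~\ref{lem:basic}(d), since $s$ and $T-s-r$ are at most $2T/3$. This proves \eqref{eq:onestep}.

(b) By \eqref{eq:thick}, a single ball of radius $Cn^{1/(1+a)}$ covers $G$. So the diameter $r$ of $G$ is at most $Cn^{1-a/2}$. Fix a small $\delta>0$, and let $T\ge T_1$. Apply Lemma~\ref{lem:window} to the single cell $V$ and to $J=\lfloor2\delta T/r\rfloor$ windows in $[(\frac12-\delta)T,(\frac12+\delta)T]$. For $n$ large, we find a window $[s,s+r]$ with
$$\Q(V\text{ is mixed})\le n^2e^{\kappa r}\sqrt{Cn/J}\le\delta.$$
If $V$ is not mixed, then $\xi_s$ or $\eta_{s+r}$ is empty. Therefore
$$(1-\delta)\,q(T)\le q(s)+q(T-s-r)\le2\,q\big((\tfrac12+\delta)T\big).$$
Starting from $t$, iterate this inequality until the time drops below $T_1$. This takes at most $1+\log t/|\log(\frac12+\delta)|$ steps, and (b) follows if $\delta$ is small enough in terms of $\eps$.
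\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}

Call a deterministic sequence $(G_n)$ \emph{admissible} if $|G_n|\to\infty$, it converges locally to $\rho$, and all its terms are $(a,M)$-thick for the same $a$ and $M$. It is enough to treat admissible sequences. Indeed, two of them can be interlaced into a third, so the limit will depend only on $\rho$ and $\lambda$. Moreover, if $\bG_n$ belongs to a set $\mathcal S_n$ of graphs with probability bounded below along a subsequence, then we can select an admissible sequence from these sets. Applying this to the graphs for which one of the conclusions fails by a fixed margin gives the statement for $(\bG_n)$.

\medskip\noindent\emph{Definition of $\gamma$.}
Let $(G_n)$ be admissible. For $T\ge1$, let $\varphi^+(T)$ and $\varphi^-(T)$ be the upper and lower limits of $g_{G_n}(T)/|G_n|$. They are finite and nonincreasing in $T$.

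Let $G_n^\Delta$ be obtained by deleting the edges incident to vertices of degree larger than $\Delta$. The $R$-ball of a vertex in $G_n^\Delta$ is determined by its $(R+1)$-ball in $G_n$, so $(G_n^\Delta)$ converges locally. By Proposition~\ref{prop:local}, $F(G_n^\Delta)/|G_n|$ is a Cauchy sequence. At most $M|G_n|\Delta^{-a}$ edges were deleted, so \eqref{eq:sandwich} and Lemma~\ref{lem:basic}(b) give
$$\varphi^+(T+1)-2\lambda(T+1)M\Delta^{-a}\le\lim_n\frac{F(G_n^\Delta)}{|G_n|}\le\varphi^-(T).$$
Letting $\Delta\to\infty$, we get $\varphi^+(T+1)\le\varphi^-(T)$. We may thus define
$$\gamma=\lim_{T\to\infty}\varphi^+(T)=\lim_{T\to\infty}\varphi^-(T).$$
By Proposition~\ref{prop:fold}(a), letting $n\to\infty$ and then $T'\to\infty$, we have for $T\ge T_0$
\begin{equation}\label{eq:speed}
\gamma\le\varphi^-(T)\le\varphi^+(T)\le\gamma+C(\log T)^{-a}.
\end{equation}

\medskip\noindent\emph{Convergence.}
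Lemma~\ref{lem:basic}(a) gives $\limsup_n|G_n|^{-1}\log\E[\tau_{G_n}]\le\varphi^+(T)$ for all $T$. So this upper limit is at most $\gamma$, and Markov's inequality gives the upper bound in probability.

For the lower bound, let $T_1=\exp(|G_n|^{1-a/3})$, so that $\log T_1=o(|G_n|)$. Proposition~\ref{prop:fold}(a), with $T'=T_1$ and $T$ arbitrarily large but fixed, yields $g_{G_n}(T_1)\ge(\gamma-o(1))|G_n|$. Let $0<\gamma'<\gamma$, and choose $\eps$ with $(1+\eps)\gamma'<\gamma$. By Proposition~\ref{prop:fold}(b),
$$\P\big(\tau_{G_n}\le e^{\gamma'|G_n|}\big)\le3\exp\big\{\big((1+\eps)\gamma'-\gamma+o(1)\big)|G_n|\big\}\to0.$$
If $\gamma=0$, it suffices to note that $\tau_{G_n}$ dominates an exponential variable of mean $1$. In both cases the lower bound on the expectation follows.

\medskip\noindent\emph{Continuity.}
By Lemma~\ref{lem:basic}(b), $\varphi^+(T)$ is a nondecreasing Lipschitz function of $\lambda$ for each $T$. By \eqref{eq:speed}, it converges to $\gamma$ locally uniformly in $\lambda$.

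\medskip\noindent\emph{Positivity.}
Let $\lambda>\lambda_c(\Z)$, let $k$ be large, and set $\Delta=(4Mk)^{1/a}$ and $T=e^{\sqrt k}$. Apply Lemma~\ref{lem:cut} to a spanning tree of $G_n$. For $n$ large, the subtrees $H$ with $k\le|H|\le1+\Delta k$ cover at least half of the vertices. They are disjoint, so $g_{G_n}(T)\ge\sum_Hg_H(T)$. Theorem~\ref{thm:known} then gives $\varphi^-(T)\ge c/\log^2k-k^{-1/2}$. By \eqref{eq:speed},
$$\gamma\ge c/\log^2k-k^{-1/2}-Ck^{-a/2},$$
which is positive for $k$ large.

\medskip\noindent\emph{Vanishing.}
This part is close to a result of \cite{JLM}. By Lemma~\ref{lem:basic}(c), Jensen's inequality and duality,
$$g(T+1)\le\E[w(\xi_T)]=\sum_v(1+\lambda\deg(v))\,\P\big(\xi^{\{v\}}_T\ne\varnothing\big).$$
For integer $T$, the last probability is at most the probability $p_T(v)$ that the infection from $v$ reaches time $T$ or distance $T$. This is a function of $\cB_T(v)$. The degrees are uniformly integrable, so $\gamma\le\E_\rho[(1+\lambda\deg(o))\,p_T(o)]$, where $o$ is the root. If the infection dies out, the right-hand side tends to $0$ as $T\to\infty$.\qed

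\begin{remark}\label{rem:example}
Connectedness, bounded degrees and local convergence do not imply \eqref{eq:rate}. Take $\lambda<1/2$, and $d$ so large that $\lambda>\lambda_c(\Z^d)$. A cube of $\Z^d$ with $k$ vertices then has $\log\tau\sim\gamma_0k$, with $\gamma_0>0$ \cite{Mo}. Let $G$ consist of two such cubes joined by a path of length $Lk$. Let $G'$ consist of two cubes joined by an edge, with a path of length $Lk$ hanging from one of them. The two graphs have the same size up to $O(1)$, and the same local limit as $k\to\infty$.

Theorem~\ref{thm:main}, applied to the two cubes of $G'$, gives $\log\tau_{G'}\ge(2\gamma_0-o(1))k$. On the other hand, one cube together with the path has $\E[\tau]\le e^{(\gamma_0+o(1))k}$. This follows from Lemma~\ref{lem:basic}(a,b) with $T=\log^2k$, because the path alone is subcritical. By comparison with a branching process of mean $2\lambda$, the probability that an infection path crosses from one cube of $G$ to the other before time $t$ is at most $t(2\lambda)^{Lk}$. For $L$ large, this gives $\log\tau_G\le(\gamma_0+o(1))k$ with high probability. A sequence alternating between $G$ and $G'$ therefore violates \eqref{eq:rate}.
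\end{remark}

To check thickness in examples, it is enough to consider small radii.

\begin{lemma}\label{lem:criterion}
Let $\bG_n$ be connected random graphs, and let $k_n\to\infty$ and $b\in(0,1]$. Suppose that there are events $\mathcal E_n$ of probability tending to $1$ on which $k_n/C\le|\bG_n|\le Ck_n$, and such that
$$\E\Big[\sum_v\deg(v)^{1+b};\,\mathcal E_n\Big]\le Ck_n,\qquad\E[N_{\bG_n}(r);\,\mathcal E_n]\le Ck_nr^{-1-b}\quad(1\le r\le k_n^b).$$
Then $(\bG_n)$ is thick.
\end{lemma}
\begin{proof}
Write $N=N_{\bG_n}$ and $r_0=\lfloor k_n^b\rfloor$. We use Markov's inequality, summing over dyadic $r$. For $M$ large, with probability close to $1$, we get $\sum_v\deg(v)^{1+b}\le Mk_n$ and $N(r)\le Mk_nr^{-1-b/2}$ for all $r\le r_0$.

Take $N(r_0)$ centers of a covering, and join two of them if they are within distance $3r_0$. The resulting graph is connected. In it, a maximal set of points at mutual distances larger than $2j$ has at most $1+N(r_0)/j$ elements, because the balls of radius $j$ around them are disjoint. Hence $N(7jr_0)\le1+N(r_0)/j$ for all $j\ge1$. For $r_0\le r\le|\bG_n|$ it follows that
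$$N(r)\le1+14\,r_0N(r_0)/r\le1+CMk_nr^{-1-b^2/2}.$$
For larger $r$ we have $N(r)=1$. So we can take $a=b^2/2$.
\end{proof}

\section{Percolation-type models}\label{s:perc}

\subsection{General spatial model}
Let $d\ge2$. Let $\bG$ be a random graph whose vertex set is a locally finite subset of $\R^d$, and whose law is invariant and ergodic under the shifts of $\Z^d$. Assume that the number of vertices in the unit cube has a finite second moment, and that the sum of their squared degrees has a finite mean. Assume also that $\bG$ almost surely has a unique infinite component $\bG_\infty$. Our last assumption is local uniqueness.
\begin{itemize}
\item[(U)] There is $C$ such that, for every $K$ and all large $L$, the following holds with probability at least $1-L^{-K}$. The set $\bG_\infty\cap B_L$ is nonempty, any two of its vertices are connected in $\bG\cap B_{4L}$, and $B_{4L}$ contains at most $CL^d$ vertices.
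\end{itemize}
No decay of correlations is required. Let $\bG_n$ be the largest component of $\bG\cap B_n$.

\begin{proposition}\label{prop:spatial}
The sequence $(\bG_n)$ satisfies the hypotheses of Theorem~\ref{thm:main}.
\end{proposition}
\begin{proof}
For a large integer $s$, put $l=\lfloor s^{1/(4d)}\rfloor$. Let $\mathcal A_s$ be the event that, around every point of $l\Z^d\cap B_s$, the event in (U) holds at both scales $l$ and $2l$. Then $\P(\mathcal A_s^c)$ decays faster than any power of $s$. On $\mathcal A_s$, the $l$-boxes around two neighboring grid points both contain vertices of $\bG_\infty$, and any two such vertices are joined by a path of length at most $Cl^d$. Thus any two vertices of $\bG_\infty\cap B_s$ are joined inside $B_{s+8l}$ by a path of length at most $C(s/l)\,l^d\le Cs^{5/4}$.

Take first $s=n-\lceil\sqrt n\rceil$. With high probability, $\bG_\infty\cap B_s$ lies in a single component of $\bG\cap B_n$. By the ergodic theorem, this component has size of order $n^d$. By the same theorem, $B_n\setminus B_s$ contains $o(n^d)$ vertices, and each finite component of $\bG$ has $o(n^d)$ vertices in $B_n$. So, on an event $\mathcal E_n$ of probability tending to $1$, the graph $\bG_n$ is a component of $\bG_\infty\cap B_n$ which misses only $o(n^d)$ of its vertices. For fixed $R$, only $o(n^d)$ vertices of $B_n$ have an $R$-ball in $\bG$ that leaves $B_n$. A further application of the ergodic theorem gives local convergence in probability.

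Now let $r\le n^{1/4}$ be large, and take $s=\lfloor cr^{4/5}\rfloor$ with $c$ small. Cover $B_n$ by at most $C(n/s)^d\le Cn^dr^{-8/5}$ integer translates $x+B_s$. If $x+B_{9s}\subseteq B_n$ and the translate of $\mathcal A_s$ occurs, then on $\mathcal E_n$ one ball of radius $r$ covers $\bG_n\cap(x+B_s)$. In the other translates, we use every vertex as a center. By the Cauchy--Schwarz inequality, the expected number of these vertices is at most $Csn^{d-1}+Cn^d\,\P(\mathcal A_s^c)^{1/2}$. Altogether,
$$\E[N_{\bG_n}(r);\mathcal E_n]\le Cn^dr^{-8/5}.$$
For bounded $r$ this bound is trivial. Lemma~\ref{lem:criterion} applies with $k_n=n^d$ and $b=1/(4d)$.
\end{proof}

\subsection{Verification of the assumptions}
\textbf{Lattice models.} The moment assumptions and the bound on the number of vertices are trivial. Ergodicity, uniqueness of the infinite component and the rest of (U), with failure probability $\exp\{-(\log L)^{1+\delta}\}$ for some $\delta>0$, are verified for the five lattice models in \cite[Sections 3.1 and 3.2]{SV}, where the original references are given.

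\medskip\noindent\textbf{Random geometric graph.} The vertices form a Poisson process, so ergodicity, the moment assumptions and the bound on the number of vertices hold. The infinite component is unique \cite{Pen}. With probability at least $1-\exp\{-(\log L)^{1+\delta}\}$, the largest component in $B_L$ has $\ell_\infty$-diameter larger than $L$, and all others have $\ell_\infty$-diameter smaller than $\log^2L$; see \cite[Chapter 10]{Pen} and \cite[Section 3.3]{SV}. Used at all scales $2^jL$, this shows that the largest component in $B_L$ belongs to $\bG_\infty$. Used at scale $4L$, it gives the connection required in (U).

\medskip\noindent\textbf{Delaunay triangulation.} The vertices again form a Poisson process. The graph is connected, and the degree of a typical vertex has finite moments of all orders \cite{Zu}. Except with probability $Ce^{-cL^2}$, each square of a grid of mesh $L/10$ in $B_{2L}$ contains a vertex. The segment between two vertices of $B_L$ then meets only Voronoi cells whose centers are within distance $L/5$ of it. These centers form a path in $\bG\cap B_{2L}$, which proves (U).

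\section{Galton--Watson trees}\label{s:GW}

Let $m>1$ be the mean of the offspring law, and let $Z_k$ be the size of generation $k$. The two conditionings in model 3 differ by $o(1)$ in total variation, so we condition on survival. By the Kesten--Stigum theorem \cite{AN}, $Z_k/m^k$ converges almost surely to a positive limit. Hence $|\bG_k|/m^k$ stays between two positive finite random constants.

For $r\le n$, the balls of radius $r$ centered at the vertices of $\bG_{n-r}$ cover $\bG_n$. So $N_{\bG_n}(r)\le Mm^{-r}|\bG_n|$, with $M$ almost surely finite and independent of $n$ and $r$. For $r>n$ one ball suffices. Also, $\E\sum_{v\in\bG_n}\deg(v)^{1+a}\le Cm^n$ for $a$ small. Thus $(\bG_n)$ is thick.

For local convergence, fix $R$ and $j$. The $R$-ball of a vertex in generations $n-j,\dots,n$ is determined by the subtree issued from its ancestor in generation $n-j-R-1$. So the number of such vertices with a prescribed $R$-ball is a sum of $Z_{n-j-R-1}$ independent integrable terms, whose common law does not depend on $n$. By the law of large numbers, this number divided by $|\bG_n|$ converges in probability to a constant. These constants sum to $1-m^{-j-1}$ over all possible balls, and the proportion of vertices in earlier generations tends to $m^{-j-1}$. Letting $j\to\infty$ completes the verification.

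\section{Configuration models and planar maps}\label{s:other}

\subsection{Configuration model and Erd\H os--R\'enyi graph}
In model 4, the largest component has $(\zeta+o(1))n$ vertices, with $\zeta>0$. It converges locally in probability to the unimodular Galton--Watson tree with degree law $\mu$, conditioned to be infinite \cite[Chapters 2 and 4]{vdH}. Let $\mathcal E_n=\{|\bG_n|\ge\zeta n/2\}$. We bound the covering numbers.

Explore the component of a vertex $v$ in breadth-first order, pairing one active half-edge at each step. The number of active half-edges changes by $j-2$ if a new vertex of degree $j$ is found, and by $-2$ otherwise. By the moment assumption, the vertices found in the first $\sqrt n$ steps carry $o(n)$ half-edges. Since $\sum_jj(j-2)\mu(j)>0$, for $n$ large the increments during these steps dominate bounded i.i.d.\ variables with positive mean. Except with probability $Ce^{-cr}$, the sum of the first $k$ of these variables is at least $ck$ for all $k\ge r/2$.

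Suppose that this happens, that $r\le n^{1/8}$, and that the component of $v$ has more than $r$ vertices. Then, for $r/2\le k\le\sqrt n$, after $k$ steps there are at least $ck$ active half-edges. There are also at least $c'k$ discovered vertices, since the dominated variables are bounded and can be positive only when a vertex is found. Let $k_j$ be the step at which the last half-edge of the vertices at distance less than $j$ from $v$ is paired. We have $k_j\ge\min(j,\sqrt n)$, and $k_{j+1}\ge(1+c/2)k_j$ whenever $r/2\le k_j\le\sqrt n$. For $r$ large, this gives $k_r\ge r^4$, and therefore $|\cB_r(v)|\ge r^3$.

Now choose each vertex of $\bG_n$ as a center with probability $r^{-2}$, and add the uncovered vertices as further centers. A vertex with $|\cB_r(v)|\ge r^3$ is uncovered with probability at most $e^{-r}$. Hence
$$\E[N_{\bG_n}(r);\mathcal E_n]\le n\big(r^{-2}+e^{-r}+Ce^{-cr}\big)\le Cnr^{-2}\qquad(r\le n^{1/8}),$$
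and Lemma~\ref{lem:criterion} applies. Random degree sequences satisfying our assumptions in probability are handled by conditioning.

Given their degrees, the graphs of model 5 are configuration models conditioned to be simple. The second moment of the degrees is bounded with high probability, so the probability of being simple is bounded below \cite{Ja}. Thickness and local convergence in probability therefore carry over.

It remains to identify $\lambda_*$ in these models. Let $\lambda_1$ be the survival threshold of the limiting tree. Theorem~\ref{thm:main} gives $\gamma(\lambda)=0$ for $\lambda<\lambda_1$. For $\lambda>\lambda_1$, \cite[Theorem 5]{NNS} states that the process on the configuration model with i.i.d.\ degrees of law $\mu$ survives for a time $e^{cn}$ with high probability. The erased edges number $o(n)$, and each component other than the largest has $o(n)$ edges. By Lemma~\ref{lem:basic}(a)--(c), they cannot account for this survival if $\gamma(\lambda)=0$. So $\gamma(\lambda)>0$ for this model. Since $\gamma$ depends only on the local limit, the same is true for every sequence in models 4 and 5.

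\subsection{Uniform quadrangulations}
A quadrangulation with $n$ faces has $n+2$ vertices and $2n$ edges. Local convergence in probability is the case of faces of degree $4$ in Stufler's quenched convergence theorem for Boltzmann maps \cite{St}.

By invariance under rerooting, $\E\sum_v\deg(v)^2$ is at most $4n$ times the mean degree of the root vertex before repeated edges are erased. By Tutte's bijection and duality, this is the mean degree of the root face in a uniform rooted planar map with $n$ edges. A map whose root face has degree $k$ gives $k+1$ distinct maps with $n+1$ edges by the insertion of a new root edge, and different maps give different results. The number of rooted maps with $n$ edges is $c_n=2\cdot3^n\binom{2n}n/((n+1)(n+2))$. So the mean degree is at most $c_{n+1}/c_n\le12$.

For the covering numbers we use the Cori--Vauquelin--Schaeffer bijection; see \cite[Sections 4 and 5]{LM}. It lists all vertices but one, with repetitions, as $u_0,\dots,u_{2n}$, and gives them labels $U_0,\dots,U_{2n}$ such that for $i\le j$,
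$$\mathrm{dist}(u_i,u_j)\le U_i+U_j-2\min_{i\le k\le j}U_k+2,\qquad\E|U_i-U_j|^8\le C(j-i)^2.$$
By dyadic chaining, $\E\max_{i\le j\le i+r^2}|U_j-U_i|^8\le Cr^4$. So, except with probability $Cr^{-4}$, a given block of $r^2$ consecutive vertices of the list lies in one ball of radius $r$. Using all vertices of the exceptional blocks as centers, we get $\E[N_{\bG_n}(r)]\le Cnr^{-2}$ for $r\le\sqrt n$. Lemma~\ref{lem:criterion} applies.

\medskip
All the models thus satisfy the hypotheses of Theorem~\ref{thm:main}. Setting $\lambda_*=\inf\{\lambda:\gamma(\lambda)>0\}$ and using the continuity of $\gamma$, we obtain Theorem~\ref{thm:models}.

\end{document}
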